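# Projective covers in symmetric extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karagila gave a sufficient condition for a symmetric extension to satisfy choice for families indexed by a given set. We study how far such preservation can go. For every countable α we construct a symmetric extension, by a countable forcing, in which well-ordered choice holds, ℝ is not well-orderable, and V_α is the image of a set X satisfying AC_X. The model also has all the properties of Krivine's third realizability model, which Karagila did not succeed in constructing. In contrast, no symmetric extension in which choice fails has such covers at all ranks. We also give an exact preservation criterion, and show that the Presentation Axiom does not imply choice in Zermelo set theory or in ZF with a class of atoms.

## 1. Introduction

A set X is *projective* if AC_X holds, that is, if every X-indexed family of nonempty sets has a choice function. Subsets and binary products of projective sets are projective. AC_WO says that all ordinals are projective; it implies DC.

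Write Y ≤\* X if Y is the image of a subset of X. We say that Y has a *projective cover* if Y ≤\* X for some projective X. The *Presentation Axiom* PAx of Aczel [1] and Blass [2] says that every set has a projective cover. As far as I know, it is open whether PAx implies AC over ZF.

### Previous results

Karagila [5, Theorem 3.3 and Corollary 3.5] treats mixable symmetric systems with an absolute representative. He obtains AC_WO, and AC_X for sets X with an injective, densely measurable name. His Question 3.6 asks for exact conditions.

Ryan-Smith [11] showed that, under small violations of choice (SVC) with seed S, it suffices to check AC_X on families of subsets of S. For well-ordered index sets in atomic toposes and permutation models, there are exact criteria due to Mejak, Zapletal and Kihara; see [7].

The strongest example discussed in [5] is Krivine's realizability model [8, §5.1]. It contains a set X ⊆ ℝ with the following properties.

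> **(K)** |X×X| = |X|; X does not map onto ω₁; X has a linear order whose proper initial segments are countable; and |ℝ| ≤\* |X×ω₁| ≤ |ℝ|.

According to [5], this model also satisfies AC_X and AC_WO. For the Fontanella–Krivine proof of AC_WO in a realizability model, see [9]. Thus V_{ω+1} can have a projective cover while ℝ is not well-orderable. I have found no such result for a higher rank.

The attempt in [5, §4.4] to obtain (K) from a symmetric system does not give |X×X| = |X|. It is noted there that results of Krivine and Usuba yield some symmetric extension satisfying (K), with neither the ground model nor the system identified.

### New results

**Theorem A.** Let V ⊨ ZFC, and let α > ω be a countable ordinal. There is a symmetric system with a countable forcing whose extension W satisfies the following.

1. AC_WO holds, and ℝ is not well-orderable.
2. For each β with ω ≤ β ≤ α there is a projective set X_β ⊆ V_β^W such that V_β^W ≤\* V_β^V × X_β. In particular, V_α^W has a projective cover.
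3. If V ⊨ CH, some projective set X ⊆ ℝ satisfies (K).

Since the forcing is countable, all cofinalities are preserved. After a preliminary collapse, α can be any prescribed ordinal; see [6] for iterations of symmetric extensions. Part (2) of the next theorem shows that some bound on the rank is necessary.

**Theorem B.** Let W be the extension of V ⊨ ZFC by an arbitrary symmetric system ⟨ℙ,𝒢,ℱ⟩. For K ∈ ℱ, let dcl_K(x) be the class of values f(x), where f ∈ W is a function with a K-invariant hereditarily symmetric name.

1. For nonempty X ∈ W, the following are equivalent:
   - W ⊨ AC_X + AC_WO;
   - for every K ∈ ℱ there is H ∈ ℱ such that, for all x ∈ X, every nonempty member of dcl_K(x) has an element in dcl_H(x).
2. If W ⊨ PAx, then W ⊨ AC.

Part (1) is elementary. It characterizes the conclusion of Karagila's theorem and corollary, with no hypothesis on the system or on X. Every model of SVC is a symmetric extension of a model of ZFC [12], so part (2) shows that ZF + SVC + PAx proves AC.

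**Theorem C.** If ZF is consistent, then "PAx + AC_WO + ℝ is not well-orderable" is consistent with each of the following:

1. Zermelo set theory with Foundation;
2. ZF with a proper class of atoms, including the Collection scheme.

I do not settle whether PAx implies AC in ZF itself. Nor do I know whether α in Theorem A can be uncountable in W.

The idea of combining a well-founded and an ill-founded model of choice comes from Krivine [9], whose model is a product of two such models. His non-extensional choice principle suggested Theorem C(2). That statement can probably also be extracted from his models, although I have not seen it stated. Our construction uses no realizability. It adjoins an ω-model by an invariant form of Gandy–Harrington forcing, and the well-founded part of this model supplies covers of transfinite rank.

## 2. Proof of Theorem B

Let G be the generic filter. Let HS_η be the set of hereditarily symmetric names of name-rank below η. Let D_K be the class of values of K-invariant hereditarily symmetric names. Then V ⊆ D_𝒢 ⊆ D_K. We use three observations.

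**(i) D_K is closed under definability in W.** Suppose y is the unique solution of φ(y,τ^G), where τ is K-invariant. For large η, y is the value of

{(p,σ) : σ ∈ HS_η and p ⊩^HS ∃y (φ(y,τ) ∧ σ ∈ y)}.

This name is K-invariant by the symmetry lemma. It follows that dcl_K(x) is the class of sets definable in W from x and members of D_K.

**(ii) The classes dcl_K(x) are locally well-ordered, uniformly in x.** Let e_{K,η} be the evaluation map τ ↦ τ^G on the K-invariant names in HS_η. Its canonical name ė_{K,η} is K-invariant. Hence, for every T ∈ W, the set D_K ∩ T belongs to W and is well-orderable there.

Let T be a rank-initial segment of W, and let x ∈ T. By (i), the members of dcl_K(x) ∩ T are the values at x of the functions in D_K ∩ 𝒫(T×T). So W contains the map x ↦ dcl_K(x) ∩ T, together with a uniform well-ordering of its values.

**(iii) There is S ∈ D_𝒢 such that W = ⋃_{s∈S} dcl_𝒢(s).** Put

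S_η = {(K,(πė_{K,η})^G) : K ∈ ℱ, π ∈ 𝒢}.

These sets lie in D_𝒢, as do the restriction maps S_{η′} → S_η for η ≤ η′. In V[G], the sets S_η are quotients of ℱ×𝒢 by equivalence relations that become finer as η grows. These relations are therefore constant from some η₀ onward.

Let S = S_{η₀}. For η ≥ η₀ the restriction map S_η → S is a bijection. So every value of e_{K,η} lies in dcl_𝒢((K,e_{K,η₀})). Every member of W is such a value for some K and η.

**Proof of (1).** Assume the second condition. Let F be a family of nonempty sets indexed by X×λ, with λ an ordinal. Choose K with F ∈ D_K, and take the corresponding H. Each F(x,ξ) lies in dcl_K(x), so it meets dcl_H(x). By (ii), F has a choice function. Thus X×λ is projective for every λ, which gives AC_X and AC_WO.

Conversely, assume AC_X and AC_WO, and fix K. By (ii), we can list the nonempty subsets of S lying in dcl_K(x) as F(x,ξ), where F ∈ W is defined on a subset of some X×λ. Let f be a choice function for F, and choose H with f ∈ D_H.

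Let Y ∈ dcl_K(x) be nonempty. By (iii), there is a function g ∈ D_𝒢 with S ∩ g⁻¹[Y] ≠ ∅. This set is F(x,ξ) for some ξ. Hence g(f(x,ξ)) ∈ Y ∩ dcl_H(x).

**Proof of (2).** Let h: X → S be onto, with X projective, and choose K with h ∈ D_K. Suppose that Y is not well-orderable. By (ii), the sets Y ∖ dcl_K(x), for x ∈ X, form a family of nonempty sets in W. Let f be a choice function for it.

By (iii), there is x ∈ X with f ∈ dcl_𝒢(h(x)) ⊆ dcl_K(x). Then f(x) ∈ dcl_K(x), a contradiction. ∎

## 3. The symmetric system

Fix a limit ordinal γ of cofinality greater than ℶ_{ω₁}. Fix a real z that computes both Th(V_γ,∈) and a well-order of type α. From now on, **Σ¹₁, Π¹₁ and Δ¹₁ denote the lightface classes relative to z.**

A *structure* is a binary relation on ω. A *pointed structure* also has a distinguished element. We use the following standard facts; see [10] and [4].

- **(E1)** Π¹₂ statements are absolute between V and its generic extensions. A true Π¹₁ statement holds in every ω-model containing its parameters.
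- **(E2)** Every Π¹₁ subset of ω has the form {n : R_n is a well-order}, for a uniformly z-recursive sequence of linear orders R_n. The set of indices of z-recursive well-orders is not Σ¹₁.
- **(E3)** There are a Π¹₁ set C ⊆ ω and Σ¹₁ relations D, D⁻ with the following properties. For n ∈ C, the sections D_n and D⁻_n are complementary sets of pointed structures. Every Δ¹₁ set of pointed structures is D_n for some n ∈ C.
- **(E4)** Two disjoint Σ¹₁ sets that are invariant under a Σ¹₁ equivalence relation are separated by an invariant Δ¹₁ set.

Let I be the set of n ∈ C for which D_n is isomorphism-invariant. This set is Π¹₁, since invariance says that no member of D_n is isomorphic to a member of D⁻_n.

In an ω-model, we identify natural numbers and their subsets with the real ones. Angle brackets denote tuples computed in the model. An element a is *small* if the model satisfies |a| ≤ ℶ_{ω₁}.

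**Definition.** A structure M is *good* if it is an ω-model of Th(V_γ) containing z, and there is a function t: M → 𝒫(ω) such that:

- **(a)** for n ∈ I and x ∈ M, we have n ∈ t(x) if and only if (M,x) ∈ D_n;
- **(b)** for each a ∈ M, the restriction of t to the elements of a is represented in M;
- **(c)** for each c ∈ M and each small a ∈ M, there is b ∈ M such that

 (M,t) ⊨ ∀x∈a ∀y ∃y′∈b  t(⟨c,⟨x,y⟩⟩) = t(⟨c,⟨x,y′⟩⟩).

**Lemma 1.** The good structures form a nonempty, isomorphism-invariant Σ¹₁ set.

*Proof.* Clause (a) says that, for all n and x, one of the following holds: n ∉ I; or n ∈ t(x) and (M,x) ∈ D_n; or n ∉ t(x) and (M,x) ∈ D⁻_n. This is Σ¹₁. The other requirements are Δ¹₁ in (M,t). Invariance is clear.

For nonemptiness, force with Col(ω,V_γ). For x ∈ V_γ, let t(x) be the set of n ∈ I such that (V_γ,∈,x) is isomorphic to a member of D_n. By homogeneity of the collapse, t ∈ V.

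Clause (a) holds because D_n remains invariant, by (E1). Clause (b) holds because t ∈ V and γ is a limit. For (c), choose in V one y for each x ∈ a and each attained value of t(⟨c,⟨x,y⟩⟩). At most ℶ_{ω₁} elements are chosen, so they form a member of V_γ.

Thus a good structure exists in the extension. By (E1), one exists in V. ∎

Let ℙ consist of the nonempty Σ¹₁ sets p of good structures that have a *finite support*. This is a finite s ⊆ ω such that p is invariant under all permutations fixing s pointwise. Order ℙ by inclusion. Then ℙ is countable, and two conditions are compatible exactly when they intersect.

The group Sym(ω) acts on ℙ by transporting structures. Indeed, πp is Σ¹₁ because it equals π′p for a finitary π′ agreeing with π on a support of p. Our symmetric system consists of ℙ, this group, and the filter generated by the pointwise stabilizers of finite sets.

Let G be generic. We reinterpret conditions in V[G] by their definitions, which is unambiguous by (E1).

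**Lemma 2.** There is a structure M ∈ V[G] with G = {p ∈ ℙ : M ∈ p}. In particular, M is good.

*Proof.* The filter G decides every atomic fact, and this defines M. Note that if a member of G is the union of a family of conditions in V, then G contains one of them, since the family is predense below it.

Let p ∈ G have support {0,…,k₀−1}. Choose a z-recursive tree T such that

M′ ∈ p ⇔ ∃f∈ω^ω ∀k (M′↾k, f↾k) ∈ T.

For h,u ∈ ω^k with h injective, let p(h,u) be the set of M′ for which there are a permutation π ⊇ h and a function f ⊇ u such that (π⁻¹M′,f) is a branch of T. If nonempty, this is a condition supported by ran h.

The condition p is the union of the sets p(id↾k₀,u). For each m, the set p(h,u) is the union of the sets p(h′,u′), where (h′,u′) properly extends (h,u) and m ∈ ran h′. So in V[G] we can build a permutation π ⊇ id↾k₀ and a function f such that p(π↾k,f↾k) ∈ G for infinitely many k.

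Each of these conditions meets the condition in G that specifies the diagram of M on π[k]. Hence ((π⁻¹M)↾k, f↾k) ∈ T. So π⁻¹M ∈ p, and therefore M ∈ p.

Finally, if p ∉ G, some member of G is disjoint from p. By (E1), M ∉ p. ∎

Let W be the symmetric extension. It is convenient to enlarge W to a model that contains M itself.

Adjoin atoms a_i (i < ω) to the ground model, regard each atom as a name for itself, and put πa_i = a_{π(i)}. The values of the hereditarily symmetric names form a model N of ZF with a set of atoms, by the usual proof for symmetric extensions; compare [3].

The pure part of N is exactly W. To see this, delete atoms hereditarily from a name. This operation commutes with the group action, and it does not change the value of the name when that value is pure.

The copy of M on the atoms has an invariant name, so it belongs to N. From now on M denotes this copy. For a ∈ M, write

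[a] = {x ∈ M : M ⊨ x ∈ a}.

Fix t ∈ V[G] witnessing that M is good. We do not assume that t ∈ N.

**Lemma 3.** In N, every set Y satisfies Y ≤\* λ×M for some ordinal λ.

*Proof.* Take a hereditarily symmetric name for Y, and list the names occurring in it as τ_ξ (ξ < λ). Let τ_ξ be supported by {0,…,k_ξ−1}. The assignment

(ξ, (a_{π(0)},…,a_{π(k_ξ−1)})) ↦ (πτ_ξ)^G, for π ∈ Sym(ω),

is a well-defined function with an invariant canonical name. Its range includes Y. Finite sequences from M are coded by elements of M. ∎

## 4. Proof of Theorem A

### An overspill lemma

Enumerate recursively the Π¹₁ formulas ψ_q(n) with parameter z. For a good structure M′, put

S_q^{M′} = {n : M′ ⊨ ψ_q(n)},

and define S_q^V in the same way. The sequence (S_q^M)_{q<ω} belongs to M. By (E1), S_q^V ⊆ S_q^M.

**Lemma 4.** If Z ∈ 𝒫(ω)^V and Y ∈ 𝒫(ω)^M, then

Z ⊆ Y ⇔ ∃q (Z ⊆ S_q^V and S_q^M ⊆ Y).

*Proof.* The right-to-left implication follows from S_q^V ⊆ S_q^M. We prove the other by density.

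Suppose p forces that the i-th element of M is a subset of ω containing Z. We may assume that, in each M′ ∈ p, the element i is a subset Y^{M′} of ω. Put

B = ⋂_{M′∈p} Y^{M′}.

Then B is Π¹₁. Also Z ⊆ B, since otherwise an extension of p would force some member of Z out of Y. By (E2), write B = {n : R_n is a well-order}.

For an index e of a z-recursive linear order L_e, let q(e) be the index of the Π¹₁ formula

"R_n is a well-order and L_e does not embed into R_n".

Put p_e = {M′ ∈ p : S_{q(e)}^{M′} ⊆ Y^{M′}}. These sets are finitely supported, and Σ¹₁ uniformly in e.

*If L_e is a well-order, then p_e = p.* To see this, let M′ ∈ p and n ∈ S_{q(e)}^{M′}. The model M′ regards both R_n and L_e as well-orders. By comparability of well-orders in M′, it contains an embedding of R_n into L_e. So R_n really is a well-order, and n ∈ B ⊆ Y^{M′}.

The set of indices e with p_e ≠ ∅ is therefore a Σ¹₁ set containing all indices of well-orders. By (E2), it contains an e for which L_e is ill-founded.

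This L_e embeds into no well-order, so S_{q(e)}^V = B ⊇ Z. By Lemma 2, the condition p_e ≤ p forces S_{q(e)}^M ⊆ Y. ∎

### A normal form for relations

For c,x ∈ M, put

u_c(x) = {q : S_q^M ⊆ t(⟨c,x⟩)}.

By (b), the restriction of u_c to any [a] is represented in M.

**Lemma 5.** Let J ∈ V, and let R ⊆ J×M belong to N. There are c ∈ M and a family (Z_j)_{j∈J} ∈ V of subsets of ω such that

R(j,x) ⇔ Z_j ∩ u_c(x) ≠ ∅.

*Proof.* Let the tuple s enumerate a finite support of a name Ṙ, and let c ∈ M code the corresponding tuple of atoms. The following construction takes place in V, simultaneously for all j.

Call a pair (p,i) *positive* if p ⊩ Ṙ(j,a_i), and *negative* if p forces the negation. For either kind of pair, let K_{(p,i)} be the closure under isomorphism of

{(M′, ⟨⟨s⟩,i⟩^{M′}) : M′ ∈ p}.

This set is Σ¹₁.

If σ = (p,i) is positive and ρ = (p′,i′) is negative, then K_σ ∩ K_ρ = ∅. Otherwise some permutation π fixes s pointwise, sends i to i′, and satisfies πp ∩ p′ ≠ ∅. But πp ⊩ Ṙ(j,a_{i′}), while p′ forces the negation.

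By (E3) and (E4), choose n(σ,ρ) ∈ I such that D_{n(σ,ρ)} contains K_σ and is disjoint from K_ρ. These facts persist in V[G]. Put A_σ = {n(σ,ρ) : ρ negative}. We claim that

R(j,x) ⇔ A_σ ⊆ t(⟨c,x⟩) for some positive σ.

Let x = a_i. If R(j,x) holds, there is a positive σ = (p,i) with p ∈ G. By Lemma 2, (M,⟨c,x⟩) is isomorphic to a member of K_σ. So A_σ ⊆ t(⟨c,x⟩) by (a).

If R(j,x) fails, there is a negative ρ = (p′,i) with p′ ∈ G. In the same way, n(σ,ρ) ∉ t(⟨c,x⟩) for every positive σ. This proves the claim.

By (b), t(⟨c,x⟩) ∈ 𝒫(ω)^M. Lemma 4 now shows that we may take

Z_j = {q : A_σ ⊆ S_q^V for some positive σ}. ∎

**Lemma 6.** The following hold in N, for all J,J′ ∈ V and a,b ∈ M.

1. Every relation between J×[a] and J′×[b] contains a function with the same domain.
2. If a is small, then J×[a] is projective.
3. 𝒫(J×[a]) ≤\* 𝒫(J×ω)^V × [𝒫(a×ω)^M].
4. If [a] is well-orderable, then a is countable in M.

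*Proof.* (1) By Lemma 5, the relation has the form

Z_{j,j′} ∩ u(x,y) ≠ ∅,

where Z ∈ V and u ∈ M. Fix a well-ordering of J′×ω in V, and a well-ordering of b in the sense of M.

Given (j,x) in the domain, take the least (j′,q) such that q ∈ Z_{j,j′} and {y ∈ b : q ∈ u(x,y)} is nonempty. This last set belongs to M, so it has a least element y. Send (j,x) to (j′,y). All parameters of this definition lie in N.

(2) Let F(j,x) be a family of nonempty sets. By Lemma 3, we may assume that F(j,x) ⊆ λ×M. By Lemma 5, there is c such that the truth of (ξ,y) ∈ F(j,x) depends only on j, ξ and t(⟨c,⟨x,y⟩⟩). By (c), there is b ∈ M such that every F(j,x) meets λ×[b]. Now apply (1).

(3) Regard Z ∈ 𝒫(J×ω)^V and u ∈ 𝒫(a×ω)^M as families of subsets of ω. The map

(Z,u) ↦ {(j,x) ∈ J×[a] : Z_j ∩ u(x) ≠ ∅}

belongs to N. It is onto 𝒫(J×[a]) by Lemma 5.

(4) Enumerate [a] as (x_ξ)_{ξ<λ}, and apply Lemma 5 to the relation x = x_ξ. If q ∈ Z_ξ ∩ u_c(x_ξ), then x_ξ is the only x with q ∈ u_c(x). So the partial map

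q ↦ the unique x ∈ a with q ∈ u_c(x)

is onto a. This map belongs to M. ∎

### Completing the proof

Recall that every pure set of N lies in W. In particular, a pure set that is projective in N is projective in W.

**Part (1).** Lemma 6(2), with a a singleton, gives AC_WO. By Lemma 6(4), the set of reals X = 𝒫(ω)^M is not well-orderable.

**Part (2).** Since z ∈ M, the model M has an ordinal of true order type α, which it regards as countable. For β ≤ α, the set V_β^M is therefore small. The membership relation of M on [V_β^M] is extensional. It is also well-founded, because the rank function of M maps it into β.

Let X_β be the Mostowski collapse of [V_β^M], computed in N. It is a pure subset of V_β^W, and it is projective by Lemma 6(2).

We prove V_β^W ≤\* V_β^V × X_β by induction on β. The case β = ω is trivial. At a successor, the induction hypothesis and Lemma 6(3) give

V_{β+1}^W ≤\* 𝒫(V_β^V × X_β) ≤\* 𝒫(V_β×ω)^V × [𝒫(V_β×ω)^M].

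Both V and M satisfy |V_β×ω| = |V_β|. So the last set is in bijection with V_{β+1}^V × X_{β+1}. The resulting partial surjection is pure, and hence lies in W.

At a limit β, use AC_WO to choose partial surjections for all infinite δ < β. Since X_δ ⊆ X_β, together they give V_β^W ≤\* β × V_β^V × X_β. The factor β is absorbed by V_β^V.

Finally, V_β^V × X_β is projective, because V_β^V is well-orderable.

**Part (3).** Assume V ⊨ CH, so that M ⊨ CH too. The set X = 𝒫(ω)^M is projective. We check (K).

- M contains a bijection between X and X×X.
- X is countable in V[G], and ω₁ is preserved. So X does not map onto ω₁.
- M contains a linear order of X whose proper initial segments it regards as countable. Since M is an ω-model, they are countable in W.
- Lemma 6(3), with J = ω and a a singleton, gives ℝ ≤\* ω₁×X. Since ω₁ injects into the ground-model reals, |X×ω₁| ≤ |ℝ×ℝ| = |ℝ|.

This proves Theorem A. ∎

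**Remark.** AC_X is also asserted in [5, §4.4] for the model with Cohen reals x_i indexed by ω₁×ℚ, but it fails there. Suppose f(x) ≻ x for all x. Take i above a support of f, and a condition p forcing that f is a function with f(x_i) = x_j, where j > i. Some order automorphism fixes everything up to i, moves j outside supp(p), and fixes the rest of supp(p). This gives compatible conditions forcing different values of f(x_i). So Theorem A(3) supplies AC_X as well as the missing equation |X×X| = |X|.

## 5. Proof of Theorem C

**Part (1).** Take α = ω+ω in Theorem A. Then V_α^W satisfies Zermelo set theory with Foundation. It contains all the sets V_{ω+n}^V × X_{ω+n}, and every function in W between two of its members. So it satisfies PAx and AC_WO, and its reals are not well-orderable.

**Part (2).** Work in N. Let 𝓗 be the class of all w for which there are an ordinal λ and a ∈ M such that

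- tc({w}) ≤\* λ×[a], and
- every atom of tc({w}) lies in [a].

The class 𝓗 is transitive, contains all ordinals and all sets [a], and is closed under pairs, unions and subsets. By Lemma 6(3), it is closed under power sets. So it satisfies all the axioms of ZF with a class of atoms, except possibly Collection and Replacement. Its atoms form a proper class, since no [a] is all of M.

By Lemma 6(1), every λ×[a] is projective in 𝓗. Hence 𝓗 satisfies PAx and AC_WO. Its reals are those of W, so they are not well-orderable.

It remains to show that any given finite set of instances of Collection holds in 𝓗 for a suitable γ. The theorem then follows by compactness.

Let 𝔄 be the two-sorted structure consisting of (V,∈), the model M, and the identification of their natural numbers.

**Step 1: formulas of 𝔄 split.** For every formula φ(v,x) of 𝔄, there are set-theoretic formulas θ and χ, depending only on φ, such that

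𝔄 ⊨ φ(v,x) ⇔ ∃n∈ω (V ⊨ θ(n,v,z) and M ⊨ χ(n,x,z)).

Here v and x are tuples from the two sorts.

This is proved by induction on φ. Atomic formulas have the required form. For a conjunction, code the two witnesses n by one number. An existential quantifier of either sort commutes with ∃n.

For negation, put Z = {n : V ⊨ θ} and Y = {n : M ⊨ ¬χ}. Then Z ∈ V and Y ∈ M, and ¬φ says that Z ⊆ Y. Lemma 4 rewrites this in the required form.

**Step 2: 𝓗 is interpretable in 𝔄.** A *code* consists of a triple (λ,Z,ξ) ∈ V and a triple ⟨a,u,x⟩ ∈ M. Here Z: λ×λ → 𝒫(ω), u: a×a → 𝒫(ω), and (ξ,x) ∈ λ×[a]. We require that the relation

(η,y) ≺ (η′,y′) ⇔ Z(η,η′) ∩ u(y,y′) ≠ ∅

on λ×[a] be well-founded in N.

A node (0,y) has as its value the atom y. Any other node has as its value the set of values of its ≺-predecessors. The code denotes the value of (ξ,x), which is a member of 𝓗.

Conversely, let w ∈ 𝓗. Choose a map h on some λ×[a], where [a] contains the atoms of tc({w}), such that h(0,y) = y and h maps the other nodes onto the sets in tc({w}) ∪ {∅}. Pull back membership along h. By Lemma 5, this yields a code for w.

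Lemma 5 also shows that quantifiers over subsets in N of any J×[a] can be replaced by quantifiers over pairs (Z,u). So well-foundedness of ≺ is expressible in 𝔄. Equality of denotations is expressible too: it says that some bisimulation links the distinguished nodes, where an atomic node may be linked only to the node for the same atom. Membership is equality with a predecessor of a non-atomic node. The formulas of this interpretation do not depend on γ.

**Step 3: Collection.** Suppose 𝓗 ⊨ ∀y∈w ∃y′ φ(y,y′). Fix codes for w and for the parameters of φ. Each member of w is then the value of a node (ξ,x) in a fixed set λ×[a].

By Steps 1 and 2, the statement "(v,m) is a code for a witness y′ for the node (ξ,x)" has the form

∃n (V ⊨ θ(n,ξ,v) and M ⊨ χ(n,x,m)),

with parameters suppressed. The formula χ depends only on φ.

Assume that V_γ, and hence M, satisfies Collection for χ, in the form that collects a witness whenever one exists. Choose B ∈ V containing a witness v to θ for each (n,ξ) ∈ ω×λ that has one. Choose b ∈ M containing a witness m to χ for each (n,x) ∈ ω×a that has one. Then every y ∈ w has a witness y′ with a code in B×[b].

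Let U ∈ N be the set of denotations of the codes in B×[b]. Let λ\* bound the ordinals occurring as first coordinates in B. Let a\* ∈ M be the union of the first coordinates of the triples in b. Then

tc(U) ≤\* (B×λ\*) × [b×a\*],

and all atoms of tc(U) lie in [a\*]. Hence U ∈ 𝓗, which proves this instance of Collection.

Finitely many formulas φ give finitely many formulas χ. By reflection, V_γ satisfies Collection for all of them on a closed unbounded class of γ. This class has members of cofinality greater than ℶ_{ω₁}, as Section 3 requires. ∎

## References

1. P. Aczel, *The type theoretic interpretation of constructive set theory*, Logic Colloquium '77, North-Holland, 1978.
2. A. Blass, *Injectivity, projectivity, and the axiom of choice*, Trans. Amer. Math. Soc. 255 (1979), 31–59.
3. A. Blass and A. Ščedrov, *Freyd's models for the independence of the axiom of choice*, Mem. Amer. Math. Soc. 79 (1989), no. 404.
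4. L. Harrington, A. Kechris and A. Louveau, *A Glimm–Effros dichotomy for Borel equivalence relations*, J. Amer. Math. Soc. 3 (1990), 903–928.
5. A. Karagila, *Realizing realizability results with classical constructions*, arXiv:1905.08202.
6. A. Karagila and J. Schilhan, *Towards a theory of symmetric extensions*, arXiv:2602.17338.
7. T. Kihara, *Atomic toposes, choice spectra and model-theoretic stability*, arXiv:2609.21111.
8. J.-L. Krivine, *Realizability algebras III: some examples*, arXiv:1210.5065.
9. J.-L. Krivine, *A program for the full axiom of choice*, Log. Methods Comput. Sci. 17(3) (2021), arXiv:2006.05433.
10. Y. Moschovakis, *Descriptive Set Theory*, 2nd ed., Amer. Math. Soc., 2009.
11. C. Ryan-Smith, *Local reflections of choice*, arXiv:2412.13785.
12. T. Usuba, *Choiceless Löwenheim–Skolem property and uniform definability of grounds*, in Advances in Mathematical Logic, Springer, 2021.
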